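# Logarithmically many projections determine every finite point set

Claude

*Autonomous unpublished manuscript*

## Abstract

How many fixed linear projections are needed to determine every set of $n$ points in $\mathbb R^d$? For projections to a line, more than $(d-1)\log_2 n$ are necessary. The best known upper bound was $O(d\log n\log\log n)$. In the plane this gap dates from the 2008 work of Matoušek, Přívětivý and Škovroň.

We close the gap: $\lfloor(d+1)\log_2 n\rfloor+d$ generic projections suffice, and in the plane $\lfloor 2\log_2 n\rfloor+2$ suffice. We obtain the optimal order for projections of every rank. We also give explicit integer directions that need at most twice as many projections. The proof combines valuations of the slopes with an entropy inequality.

## 1. Introduction

All logarithms have base 2. Let $1\le k<d$. Linear maps $\pi_1,\dots,\pi_m:\mathbb R^d\to\mathbb R^k$ *determine $n$ points* if any two multisets of at most $n$ points that have the same image multiset under every $\pi_i$ are equal. Let $M_{d,k}(n)$ be the least $m$ for which such maps exist.

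For $k=d-1$, the images are the discrete X-rays of tomography. For $k=1$, they are the sorted projections used in permutation-invariant embeddings [3, 5].

### Previous results

* Rényi [15] proved $M_{2,1}(n)\le n+1$. In general, $M_{d,1}(n)\le(d-1)n+1$ [10, 5].
* A classical cube construction gives $M_{d,1}(n)\ge(d-1)\lfloor\log n\rfloor+d$; see [4] and [5, Theorem 5].
* Matoušek, Přívětivý and Škovroň [13] proved that almost all $m$-tuples of planar directions determine $2^{\Omega(m/\log m)}$ points. Thus $M_{2,1}(n)=O(\log n\log\log n)$. This left open whether $m$ directions can determine exponentially many points.
* Dym, Wellershoff, Tsoukanis, Levy and Balan [5] asked about higher dimensions. In November 2026, Lester and Sørensen [12], building on Hair and Sahai [9], proved
$$M_{d,1}(n)=O(d\log n\log\log n).$$
They also showed that any $m$ planar directions fail on some pair of multisets of size $O(12^{m/5})$.

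### New results

Throughout, put
$$D=\lceil d/k\rceil,\qquad \lambda=\min\{D-1,2\},\qquad \gamma=D-1+\lambda=\begin{cases}2,&D=2,\\ D+1,&D\ge3.\end{cases}$$
Linear maps over a field $K$ are *generic* if their matrix entries, taken together, are algebraically independent over the prime field. Almost every tuple of real maps is generic.

**Theorem 1.** Any $\lfloor\gamma\log n\rfloor+D$ generic maps $\mathbb R^d\to\mathbb R^k$ determine $n$ points. Moreover, for all $n\ge1$,
$$(D-1)\lfloor\log n\rfloor+D\ \le\ M_{d,k}(n)\ \le\ \lfloor\gamma\log n\rfloor+D .$$

Thus $M_{d,k}(n)=\Theta((d/k)\log n)$ for $n\ge2$, with absolute constants. Also, $M_{d,1}(n)\sim d\log n$ as $d,n\to\infty$.

In the plane, $m$ generic directions determine $n$ points whenever $n<2^{(m-1)/2}$. The number of points that can be reconstructed from $m$ projections is therefore $2^{\Theta(m)}$. For example, the bound $M_{2,1}(1000)\le133$ of [12] becomes $M_{2,1}(1000)\le21$, while the construction in [12] gives $M_{2,1}(1000)\ge16$.

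The upper bounds in [12, 13] are for generic directions. Our method also gives explicit integer directions.

**Theorem 2.** Let $k=1$ and $t_i=2^{(2d-2)^{i-1}}$. The forms
$$\pi_i(z)=z_1+t_iz_2+\dots+t_i^{d-1}z_d\qquad(1\le i\le m)$$
determine $n$ points in $\mathbb R^d$ whenever $m>2(\gamma\log n+d-1)$.

In the plane these forms are $x+2y,\ x+4y,\ x+16y,\ x+256y,\dots$, and $m>4\log n+2$ suffices.

The uniqueness statements in both theorems hold more generally for complex measures with at most $n$ atoms. They come from a bound on collisions. For a finite set $P$, write
$$P_i=\{p\in P:\ \pi_i(p)=\pi_i(p')\text{ for some }p'\in P\setminus\{p\}\}.$$

**Theorem 3.** Let $K$ be a field and let $\pi_1,\dots,\pi_m:K^d\to K^k$ be generic. Every $P\subset K^d$ with $|P|=N\ge2$ satisfies
$$\sum_{i=1}^m|P_i|\le N(\gamma\log N-\lambda).$$

In the plane the constant $\gamma=2$ is best possible (Section 6).

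### The idea

We start from the idea used by Huck [11], following Gardner and Gritzmann [7], to prove uniqueness for convex subsets of model sets. A failure of uniqueness restricts the $p$-adic valuations attached to the slopes, so suitably chosen slopes exclude it. In those papers the restriction comes from convexity and cyclotomic cross ratios. Here it comes from the number of points.

We arrange that the valuations of the slopes grow geometrically. A collision under $\pi_i$ then links two valuation scales whose distance is characteristic of $i$. We construct a superadditive entropy functional on intervals of scales. Cutting an interval lowers the functional by at least the proportion of collisions that the cut separates. The total possible decrease is $O(D\log N)$.

The multiscale entropy chain rule and randomly shifted grids are standard tools. Extending the 2-adic valuation to $\mathbb R$ is the device of Monsky [14].

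Two related results concern different problems. Alon, Bucić and Sauermann [1] removed a similar $\log\log n$ factor for unit distances in typical norms, by another method. Alpers [2] uses 2-adic valuations to prove a quadratic lower bound on the size of lattice sets with equal X-rays in arbitrary directions.

## 2. Truncated entropy

All random variables in entropy expressions take finitely many values. We write $H$ for Shannon entropy, $h$ for binary entropy, and $\mathrm{KL}$ for relative entropy. For $x,t\ge0$ and $w>0$, define
$$g(x)=h(\min\{x,\tfrac12\}),\qquad \varphi(w,t)=w\,g(t/w).$$
The function $g$ is concave and nondecreasing, vanishes at $0$, and is continuously differentiable on $(0,\infty)$. Hence $\varphi$ is concave, homogeneous of degree one, and nondecreasing in each variable. Moreover,
$$\varphi(w,t)\ge\min\{2t,w\},\qquad \varphi(w,t)=w\ \text{ if }t\ge w/2. \tag{1}$$

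Define the *truncated entropy*
$$G(Y)=g\big(1-\max_y\Pr(Y=y)\big).$$
Let $G(Y\mid W)$ be the average of $G$ over the conditional laws of $Y$ given $W$.

Applying a function to $Y$ cannot increase $G$, and $G=H$ for two-valued variables. We also have
$$0\le G(Y)\le H(Y). \tag{2}$$
Indeed, if some value has probability greater than $1/2$, then $G(Y)$ is the entropy of its indicator. Otherwise $H(Y)\ge1=G(Y)$.

If laws $\mu,\nu$ give a point masses $p,q$ respectively, data processing gives
$$\mathrm{KL}(\mu\|\nu)\ge p\log\frac1q+(1-p)\log\frac1{1-q}-h(p). \tag{3}$$

**Lemma 4.** $H(X)-H(X\mid W)\ge G(X)-G(X\mid W)$.

*Proof.* Suppose some value of $X$ has probability greater than $1/2$, and let $X'$ be its indicator. By data processing,
$$H(X)-H(X\mid W)\ge H(X')-H(X'\mid W)=G(X)-G(X'\mid W)\ge G(X)-G(X\mid W).$$

Otherwise $G(X)=1$. Let $\nu$ be the law of $X$. The left side of the lemma is the average of $\mathrm{KL}(\mu\|\nu)$ over the conditional laws $\mu$ of $X$. It suffices to show $\mathrm{KL}(\mu\|\nu)\ge1-G(\mu)$.

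This is trivial unless $\mu$ has an atom of mass $p>1/2$. That atom has $\nu$-mass $q\le1/2$, so (3) gives
$$\mathrm{KL}(\mu\|\nu)\ge\tfrac12\log\frac1{q(1-q)}-h(p)\ge1-G(\mu).\qquad\square$$

The next lemma handles partitions in which one part carries most of the mass. Fix $0<\delta\le1/2$. For $1-\delta\le s\le1$ and $0\le t\le s$, put
$$B(s,t)=\varphi(s,t)+g(\delta)-g(\delta+t).$$

**Lemma 5.**

(a) $B$ is nondecreasing in each variable.

(b) $B(1-\delta,t)\ge\varphi(\delta,t)$ for $0\le t\le1-\delta$.

(c) $B(1-\delta+t,t)\ge2t$ for $0\le t\le\delta$.

*Proof.* (a) Monotonicity in $s$ is inherited from $\varphi$. Since $t/s-t\le1-s\le\delta$, concavity gives
$$\partial_tB=g'(t/s)-g'(\delta+t)\ge0.$$

For (b) and (c), first suppose $\delta+t\le1/2$. Computing the entropy of $(\delta,t,1-\delta-t)$ in two ways gives
$$B(1-\delta,t)=(\delta+t)\,h\Big(\frac t{\delta+t}\Big)=\varphi\big(\delta+t,\min\{\delta,t\}\big).$$
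This is at least $\varphi(\delta,\min\{\delta,t\})=\varphi(\delta,t)$, which proves (b) in this range. If $t\le\delta$, it is also at least $2t$ by (1). Together with (a), this proves (c) in this range.

Now suppose $\delta+t\ge1/2$, so that $g(\delta+t)=1$. The difference of the two sides of (b) has $t$-derivative
$$g'\big(t/(1-\delta)\big)-g'(t/\delta)\ge0.$$
So (b) follows from the case $t=1/2-\delta$.

The difference of the two sides of (c) is
$$\varphi(1-\delta+t,t)+g(\delta)-1-2t.$$
This is concave in $(\delta,t)$. The remaining range is the triangle with vertices $(\frac14,\frac14)$, $(\frac12,0)$ and $(\frac12,\frac12)$. The difference is nonnegative at the first two vertices by the previous case, and it is zero at the third. $\square$

## 3. An entropy inequality for matchings

Let $Y$ have law $\mu$ and support $\mathcal Y$. Let $W,X_1,\dots,X_r$ be functions of $Y$, and let $V_1,\dots,V_r$ be functions of $W$. We regard all of them as functions on $\mathcal Y$.

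Call a pair $(y,y')$ *split* if $W(y)\ne W(y')$ and, for some $j$,
$$V_j(y)=V_j(y'),\qquad X_j(y)\ne X_j(y').$$
Put
$$J=\sum_{j=1}^r\big(H(X_j\mid V_j)-H(X_j\mid W)\big),\qquad \Gamma=G(W)+G(Y\mid W)-G(Y).$$

**Proposition 6.** Let $\omega:\mathcal Y^2\to[0,\infty)$ be symmetric and supported on split pairs. Suppose that
$$\rho(y):=\sum_{y'}\omega(y,y')\le\mu(y)\qquad\text{for all }y.$$
Then $\rho(\mathcal Y)\le J+\min\{r,2\}\,\Gamma$.

*Proof.* If $W$ is constant, both sides vanish. Assume it is not.

Call the level sets of $W$ *cells*. For a cell $C$, put
$$w_C=\mu(C),\qquad t_C=w_C-\max_{y\in C}\mu(y).$$
Then $G(Y\mid W)=\sum_C\varphi(w_C,t_C)$.

In the *balanced case*, every cell has mass at most $1/2$. Then $G(W)=G(Y)=1$, so
$$\Gamma=\sum_C\varphi(w_C,t_C). \tag{4}$$
In the *unbalanced case*, one cell $C_0$ has mass $1-\delta$ with $0<\delta<1/2$. Then $G(W)=g(\delta)$ and $G(Y)\le g(\delta+t_{C_0})$, so
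$$\Gamma\ge\sum_{C\ne C_0}\varphi(w_C,t_C)+B(1-\delta,t_{C_0}). \tag{5}$$

We also use the following consequence of the symmetry of $\omega$. Suppose $S\subset A\subset\mathcal Y$, no split pair lies inside $S$, and every split pair meeting $S$ lies inside $A$. Then
$$\rho(S)\le\rho(A\setminus S)\le\mu(A\setminus S). \tag{6}$$

**The case $r\ge2$.** Define
$$q_j(y)=\Pr\big(X_j=X_j(y)\mid V_j=V_j(y)\big),\qquad f(y)=\min\Big\{2,\ \max_j\log\frac1{q_j(y)}\Big\}.$$
A split pair satisfies $q_j(y)+q_j(y')\le1$ for some $j$. Hence $q_j(y)q_j(y')\le1/4$, and so $f(y)+f(y')\ge2$. Summing against $\omega$ gives
$$\rho(\mathcal Y)\le\sum_y\rho(y)f(y). \tag{7}$$

Since each $V_j$ is a function of $W$, we have $J=\sum_CJ_C$, where
$$J_C=w_C\sum_j\mathrm{KL}\big(\operatorname{law}(X_j\mid Y\in C)\,\big\|\,\operatorname{law}(X_j\mid V_j=V_j(C))\big)\ge0.$$
We claim that, whenever $u>0$ and $\rho(C)\le u\le w_C$,
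$$\sum_{y\in C}\rho(y)f(y)\le J_C+2\varphi(u,t_C). \tag{8}$$

Write $w=w_C$ and $t=t_C$. If $t\ge u/2$, the claim follows from $f\le2$ and (1).

Suppose $t<u/2$. Let $o$ be a heaviest point of $C$, and choose $j$ minimizing $q_j(o)$. Given $Y\in C$, the value $X_j(o)$ has probability at least $1-t/w>1/2$. Thus (3) gives
$$(w-t)f(o)\le J_C+\varphi(w,t).$$
Multiply by $\kappa=(u-t)/(w-t)\le1$. Since $\kappa w\le u$ and $\kappa t\le t$, we obtain
$$(u-t)f(o)\le J_C+\varphi(\kappa w,\kappa t)\le J_C+\varphi(u,t).$$
Finally, $\rho(C\setminus\{o\})\le t$, so
$$\sum_{y\in C}\rho(y)f(y)\le uf(o)+t\big(2-f(o)\big)=(u-t)f(o)+2t.$$
As $2t\le\varphi(u,t)$, this proves (8).

In the balanced case, apply (8) with $u=w_C$ to every cell, and use (7) and (4).

In the unbalanced case, (6) gives $\rho(C_0)\le\delta$. Apply (8) with $u=\delta$ to $C_0$, and with $u=w_C$ to the other cells. Then (7), Lemma 5(b) and (5) give $\rho(\mathcal Y)\le J+2\Gamma$.

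**The case $r=1$.** Write $X=X_1$ and $V=V_1$. For $S\subset\mathcal Y$, put
$$e(S)=\min_x\Pr(Y\in S,\ X\ne x).$$
The function $e$ is nondecreasing under inclusion, and $e(C)\le t_C$ for each cell $C$.

Let $A$ range over the level sets of $V$. Lemma 4, applied conditionally on $V$, gives
$$J\ge G(X\mid V)-G(X\mid W)=\sum_A\varphi\big(\mu(A),e(A)\big)-\sum_C\varphi\big(w_C,e(C)\big). \tag{9}$$

Every split pair lies in a single set $A$. Apply (6) with $S$ the part of $A$ where $X$ takes a most likely value. This gives $\rho(A)\le2e(A)$. Since also $\rho(A)\le\mu(A)$, (1) yields
$$\rho(A)\le\varphi\big(\mu(A),e(A)\big). \tag{10}$$
In the balanced case, (4), (9) and (10) finish the proof.

In the unbalanced case, let $A_0$ be the level set containing $C_0$. Put $s=\mu(A_0)$ and $b=e(A_0)\ge e(C_0)$. By Lemma 5(a), inequality (5) remains true with each $t_C$ replaced by $e(C)$. Adding it to (9) and using (10) gives
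$$\begin{aligned}J+\Gamma&\ge\sum_A\varphi\big(\mu(A),e(A)\big)+g(\delta)-g\big(\delta+e(C_0)\big)\\&\ge\sum_{A\ne A_0}\rho(A)+B(s,b).\end{aligned}$$

Let $u=\min\{b,\ s-1+\delta\}\le\delta$. We already know that $\rho(A_0)\le2b$. Applying (6) with $S=C_0$ gives $\rho(A_0)\le2(s-1+\delta)$. Therefore, by Lemma 5(a) and (c),
$$B(s,b)\ge B(1-\delta+u,u)\ge2u\ge\rho(A_0).$$
Hence $J+\Gamma\ge\rho(\mathcal Y)$. $\square$

## 4. Valuations and scales

Let $v:K\to\mathbb R\cup\{\infty\}$ be a valuation. Thus $v(xy)=v(x)+v(y)$, $v(x+y)\ge\min\{v(x),v(y)\}$, and $v(x)=\infty$ exactly when $x=0$. The valuation of a vector is the least valuation of its coordinates.

Split $z\in K^d$ into blocks $z^1,\dots,z^D$, each of length between $1$ and $k$. Write
$$\pi_i(z)=\sum_{j=1}^DT_{ij}z^j .$$
For an integer $R\ge D$, call the maps *$R$-lacunary* if
$$v(T_{ij}x)=v(x)+(j-1)R^{i-1}\qquad\text{for all }i,j,x. \tag{11}$$

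**Theorem 7.** If $\pi_1,\dots,\pi_m$ are $R$-lacunary, then every $P\subset K^d$ with $|P|=N\ge2$ satisfies
$$\Big(1-\frac{D-1}R\Big)\sum_{i=1}^m|P_i|\le N(\gamma\log N-\lambda).$$

*Proof.*

**Step 1: a collision links two scales.** Suppose $x\ne0$ and $\pi_i(x)=0$. We claim that some $j\le D-1$ satisfies
$$R^{i-1}\le v(x^j)-v(x)\le(D-1)R^{i-1}. \tag{12}$$

The vectors $T_{ij}x^j$ sum to zero and are not all zero. Their least valuation is therefore attained at two indices $j<j'$. By (11),
$$v(x^j)=v(x^{j'})+(j'-j)R^{i-1}\ge v(x)+R^{i-1}.$$
For the upper bound, choose $j_0$ with $v(x^{j_0})=v(x)$. Then
$$v(x^j)\le v(T_{ij}x^j)\le v(T_{ij_0}x^{j_0})\le v(x)+(D-1)R^{i-1}.$$

**Step 2: a superadditive functional.** For real $s$, let $[x]_s$ denote the class of a vector $x$ modulo the additive subgroup of vectors of valuation at least $s$. Let $Z$ be uniform on $P$, and put $Z_s=[Z]_s$ and $Z^j_s=[Z^j]_s$. For $a<b$, define
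$$\Phi(a,b)=\sum_{j=1}^{D-1}H(Z_b^j\mid Z_a)-\lambda\,G(Z_b\mid Z_a).$$

Let $a<b<c$, let $U\subset P$, and let $\sigma:U\to P$ be injective. Suppose that for every $p\in U$ there is $j\le D-1$ with
$$a\le v(p-\sigma p)<b\le v\big((p-\sigma p)^j\big)<c. \tag{13}$$
We claim that
$$\Phi(a,c)-\Phi(a,b)-\Phi(b,c)\ge|U|/N. \tag{14}$$

Condition on a level set $\Omega\subset P$ of $Z_a$. Apply Proposition 6 with $r=D-1$ and
$$Y=Z_c,\qquad W=Z_b,\qquad X_j=Z^j_c,\qquad V_j=Z^j_b.$$
For $p\in U\cap\Omega$, condition (13) says that $\sigma p\in\Omega$ and that $([p]_c,[\sigma p]_c)$ is split. Define $\omega$ by adding weight $1/(2|\Omega|)$ to this pair and to its reverse, for each such $p$.

Since $\sigma$ is injective, the row sums of $\omega$ are bounded by the conditional law of $Y$. The total weight is $|U\cap\Omega|/|\Omega|$.

Averaging over $\Omega$, with weights $|\Omega|/N$, gives
$$\begin{aligned}\frac{|U|}N\le{}&\sum_{j=1}^{D-1}\big(H(Z^j_c\mid Z^j_b,Z_a)-H(Z_c^j\mid Z_b)\big)\\&+\lambda\big(G(Z_b\mid Z_a)+G(Z_c\mid Z_b)-G(Z_c\mid Z_a)\big).\end{aligned}$$
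By the chain rule,
$$H(Z_c^j\mid Z_b^j,Z_a)=H(Z_c^j\mid Z_a)-H(Z_b^j\mid Z_a).$$
This proves (14). Taking $U=\varnothing$ shows that $\Phi$ is superadditive.

**Step 3: the total decrease.** Choose $\theta$ uniformly from $[0,R^m)$. Choose $a_0<c_0$ in $\theta+R^m\mathbb Z$ so that $v(p-p')\in[a_0,c_0)$ for all distinct $p,p'\in P$. Then $Z_{a_0}$ is constant and $Z_{c_0}$ determines $Z$.

For $0\le i\le m$, let $\mathcal I_i$ be the partition of $[a_0,c_0)$ into half-open intervals of length $R^i$. Put
$$\Phi_i=\sum_{[a,b)\in\mathcal I_i}\Phi(a,b).$$
Since $N\ge2$, we have $G(Z)=1$. Superadditivity gives
$$\Phi_m\le\Phi(a_0,c_0)\le(D-1)\log N-\lambda.$$
By (2) and the chain rule,
$$\Phi_0\ge-\lambda\sum_{[a,b)\in\mathcal I_0}H(Z_b\mid Z_a)=-\lambda\log N.$$
Thus, for every $\theta$,
$$\Phi_m-\Phi_0\le\gamma\log N-\lambda. \tag{15}$$

**Step 4: the decrease caused by $\pi_i$.** Fix a permutation $\sigma_i$ of $P_i$ that acts as a single cycle on each fibre of $\pi_i$. It has no fixed points. For $p\in P_i$, choose $j$ as in (12) for $x=p-\sigma_ip$, and put
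$$\alpha_p=v(x),\qquad\beta_p=v(x^j).$$
Make these choices independently of $\theta$.

Call $p$ *captured* if $\alpha_p$ and $\beta_p$ lie in the same interval of $\mathcal I_i$. Equivalently, $(\alpha_p,\beta_p]$ misses $\theta+R^i\mathbb Z$. By (12), this has probability
$$1-\frac{\beta_p-\alpha_p}{R^i}\ge1-\frac{D-1}R. \tag{16}$$

Consider $[s_0,s_R)\in\mathcal I_i$, with subdivision points $s_l=s_0+lR^{i-1}$. If $p$ is captured and $\alpha_p\in[s_l,s_{l+1})$, then (12) gives $s_{l+1}\le\beta_p<s_R$. In particular, $l\le R-2$.

By (14), the number of such $p$, divided by $N$, is at most
$$\Phi(s_l,s_R)-\Phi(s_l,s_{l+1})-\Phi(s_{l+1},s_R).$$
Summing over $0\le l\le R-2$ gives $\Phi(s_0,s_R)-\sum_{l=0}^{R-1}\Phi(s_l,s_{l+1})$. Summing next over $\mathcal I_i$, we find that at most $N(\Phi_i-\Phi_{i-1})$ points of $P_i$ are captured.

By (15), the total number of captured points, summed over $i$, is at most $N(\gamma\log N-\lambda)$ for every $\theta$. Taking expectations and using (16) proves the theorem. $\square$

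## 5. Proofs of the main theorems

We use two standard facts about valuations [6, Chapters 2 and 3].

* A real-valued valuation extends to a purely transcendental extension, with arbitrarily prescribed real weights on the variables. The value of a polynomial is the least value of its terms.
* A real-valued valuation extends to a real-valued valuation on any algebraic extension.

**Proof of Theorem 3.** Fix an integer $R\ge D$. Extend the matrix entries to a transcendence basis of $K$ over its prime field. Give every entry of $T_{ij}$ the weight $w_{ij}=(j-1)R^{i-1}$, and give the other basis elements weight $0$. Starting with the trivial valuation on the prime field, we obtain a valuation $v$ on $K$.

Clearly $v(T_{ij}x)\ge v(x)+w_{ij}$. The matrix $T_{ij}$ has at least as many rows as columns. Let $T'$ be a square submatrix using all its columns.

Each $l\times l$ minor of $T'$ is a nonzero homogeneous polynomial of degree $l$ in variables of weight $w_{ij}$, so it has valuation $lw_{ij}$. By Cramer's rule, the entries of $(T')^{-1}$ have valuation $-w_{ij}$. Hence
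$$v(x)\ge v(T'x)-w_{ij}\ge v(T_{ij}x)-w_{ij}.$$
Thus (11) holds and Theorem 7 applies. The sets $P_i$ do not depend on the valuation, so we may let $R\to\infty$. $\square$

**Proof of Theorem 1.** Suppose two different measures, each with at most $n$ atoms, have the same images under $m\ge1$ generic maps. Let $P$ be the support of their difference.

The difference has total mass zero on every fibre of every $\pi_i$. Hence $P_i=P$ for all $i$, and $2\le|P|\le2n$. Theorem 3 gives
$$m\le\gamma\log(2n)-\lambda=\gamma\log n+D-1.$$
This fails for $m=\lfloor\gamma\log n\rfloor+D$, which proves the upper bound.

The lower bound is the classical cube construction. Put $L=\lfloor\log n\rfloor+1$, and take any $m\le(D-1)L$ maps. Divide them into $L$ groups of at most $D-1$ maps. Since $(D-1)k<d$, the maps in group $l$ have a common nonzero kernel vector $u_l$.

Rescale these vectors so that their $2^L$ subset sums are distinct. The sums over even subsets and over odd subsets form disjoint sets of size $2^{L-1}\le n$. Adding or removing $l$ from a subset shows that these two sets have the same image under every map in group $l$. $\square$

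**Proof of Theorem 2.** Extend the 2-adic valuation from $\mathbb Q$ to $\mathbb R$. Here $D=d$, and the given forms are $R$-lacunary with $R=2d-2$. The factor on the left in Theorem 7 is $1/2$. As in the preceding proof, a failure of uniqueness implies $m\le2(\gamma\log n+d-1)$. $\square$

## 6. Sharpness and consequences

### The planar collision bound is asymptotically sharp

The following construction resembles one used for unit distances in [8]. Take $2r$ generic planar projections, whose kernels have slopes $\tau_1,\dots,\tau_{2r}$. Put
$$a=(0,1),\qquad b_j=\frac{(1,\tau_{2j-1})}{\tau_{2j}-\tau_{2j-1}}.$$
Then $b_j\in\ker\pi_{2j-1}$ and $a+b_j\in\ker\pi_{2j}$. The vectors $a,b_1,\dots,b_r$ are linearly independent over $\mathbb Q$. Hence
$$P=\Big\{sa+\sum_{j\in S}b_j:\ s\in\{1,\dots,r\},\ S\subset\{1,\dots,r\}\Big\}$$
has $N=r2^r$ points.

We have $P_{2j-1}=P$ and $|P_{2j}|\ge(1-1/r)N$. Therefore
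$$\sum_i|P_i|\ge(2r-1)N=(2-o(1))N\log N.$$

### Sorting-based embeddings

Sorting $m$ scalar projections maps $n$-point multisets in $\mathbb R^d$ to $\mathbb R^{nm}$. By Theorem 1, for $d,n\ge2$ the least output dimension of an injective map of this form is $\Theta(dn\log n)$. This settles the order of the embedding dimension left open in [5]. Every injective map of this form is bi-Lipschitz for the optimal matching distance [3, Theorem 1.2].

### List recovery

Hair and Sahai [9] applied the method of [13] to random linear codes over large fields. Their argument, as presented in [12], carries the same iterated logarithm. Theorem 3 allows input lists of size exponential in the block length.

**Corollary 8.** Let $d\ge2$, $\eta\ge0$ and $0<\varepsilon<1-\eta$. Choose $m$ independent uniformly random linear forms $\pi_i$ on $\mathbb F_q^d$. With probability $1-O_{d,m}(1/q)$, the following holds for every integer $\ell\ge1$ satisfying
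$$\frac{\ell}{1-\eta-\varepsilon}+1\le N_0:=2^{\varepsilon m/(d+1)}.$$
For all sets $S_1,\dots,S_m\subset\mathbb F_q$ of size at most $\ell$, at most $\ell/(1-\eta-\varepsilon)$ vectors $z$ satisfy $\pi_i(z)\in S_i$ for at least $(1-\eta)m$ indices $i$.

*Proof.* A *bad pattern* consists of an integer $2\le N\le N_0$ and $m$ partitions of $\{1,\dots,N\}$ whose nonsingleton parts have total size greater than $(d+1)N\log N$. The number of bad patterns is bounded in terms of $m$.

A pattern defines a linear system in $z_1,\dots,z_N$: require $\pi_i(z_a-z_b)=0$ whenever $a,b$ lie in the same part of partition $i$.

First regard the coefficients of the forms as indeterminates, and work over the resulting rational function field. By Theorem 3, no solution for a bad pattern has all $z_a$ distinct. A vector space over an infinite field is not a finite union of proper subspaces. So there is one pair $a\ne b$ such that every solution has $z_a=z_b$. Appending this equation leaves the rank of the system unchanged.

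The same implication survives any specialization that preserves the rank of the original system, because the enlarged system cannot gain rank. Apply the Schwartz–Zippel lemma to a nonzero minor of maximal order. The rank drops with probability at most $dN/q$.

By a union bound, with probability $1-O_{d,m}(1/q)$, every $P\subset\mathbb F_q^d$ of size $2\le N\le N_0$ satisfies
$$\sum_i|P_i|\le(d+1)N\log N\le\varepsilon mN.$$

Suppose $P$ consists of $N=\lfloor\ell/(1-\eta-\varepsilon)\rfloor+1$ vectors with the stated agreement. For each $i$, at most $\ell+|P_i|$ of them map into $S_i$. Thus
$$(1-\eta)mN\le m\ell+\varepsilon mN,$$
which contradicts the choice of $N$. $\square$

### What remains open

We have not determined the exact leading constant of $M_{d,k}(n)$ for fixed $d$ and $k$. In the plane, Theorem 1 and [12] place the exponential growth rate for multisets between $\sqrt2\approx1.414$ and $12^{1/5}\approx1.644$. The example above shows that improving $\sqrt2$ requires more than a bound on the average number of collisions in arbitrary sets.

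## References

1. N. Alon, M. Bucić and L. Sauermann, *Unit and distinct distances in typical norms*, Geom. Funct. Anal. 35 (2025).
2. A. Alpers, *A quadratic lower bound for lattice sets not determined by their X-rays*, arXiv:2612.15212.
3. R. Balan, N. Haghani and M. Singh, *Permutation invariant representations with applications to graph deep learning*, arXiv:2203.07546.
4. G. Bianchi and M. Longinetti, *Reconstructing plane sets from projections*, Discrete Comput. Geom. 5 (1990), 223–242.
5. N. Dym, M. Wellershoff, E. Tsoukanis, D. Levy and R. Balan, *Quantitative bounds for sorting-based permutation-invariant embeddings*, arXiv:2510.22186.
6. A. J. Engler and A. Prestel, *Valued Fields*, Springer, 2005.
7. R. J. Gardner and P. Gritzmann, *Discrete tomography: determination of finite sets by X-rays*, Trans. Amer. Math. Soc. 349 (1997), 2271–2295.
8. J. Greilhuber, C. Schildkraut and J. Tidor, *More unit distances in arbitrary norms*, arXiv:2410.07557.
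9. I. Hair and A. Sahai, preprint on list recovery of random linear codes, 2026; cited here through the account in [12].
10. M. Holler, A. Schlüter and B. Wirth, *Dimension reduction, exact recovery, and error estimates for sparse reconstruction in phase space*, arXiv:2112.09743.
11. C. Huck, *Uniqueness in discrete tomography of planar model sets*, arXiv:math/0701141.
12. C. G. Lester and R. H. Sørensen, *How many sorted projections determine any $n$ points in $\mathbb R^k$?*, arXiv:2611.06470.
13. J. Matoušek, A. Přívětivý and P. Škovroň, *How many points can be reconstructed from $k$ projections?*, SIAM J. Discrete Math. 22 (2008), 1605–1623.
14. P. Monsky, *On dividing a square into triangles*, Amer. Math. Monthly 77 (1970), 161–164.
15. A. Rényi, *On projections of probability distributions*, Acta Math. Acad. Sci. Hungar. 3 (1952), 131–142.
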